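\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sa}{\mathsf a}
\newcommand{\sH}{\mathsf H}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks[2]

\title{Scattering for energy-critical Schr\"odinger equations
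with persistent homogeneous L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove almost sure scattering for the three-dimensional defocusing
energy-critical nonlinear Schr\"odinger equation with a conservative
L\'evy noise that decays neither in time nor in space. The noise is
stationary and spatially homogeneous, acts in the Marcus sense, and may
be Gaussian. Its strength and the $H^1$ initial datum are arbitrary.
The energy grows linearly in time. Nevertheless, the global critical
$L^{10}$ norm is finite, and the solution approaches a solution of the
linear stochastic equation in $L^2$ at a polynomial rate. Its position
and momentum densities become Gaussian on the scales $t^{3/2}$ and
$t^{1/2}$. The proof combines a Morawetz inequality with an adapted
transport weight, a Lyapunov functional in phase space, and a critical
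bootstrap that uses only a small fraction of a derivative.
\end{abstract}

\section{Introduction and main results}

This paper concerns the long-time behavior of the three-dimensional
defocusing energy-critical nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{det}
 i\partial_tv+\Delta v=|v|^4v
\end{equation}
in a random medium that is never switched off. Without noise, every
finite-energy solution is global, belongs to $L^{10}(\R\times\R^3)$ and
scatters, by the theorem of Colliander, Keel, Staffilani, Takaoka and
Tao \cite{CKSTT}. The constants in that theorem, and in the accompanying
stability theory \cite{TV}, grow very rapidly with the energy.
Perturbative proofs of scattering based on them therefore require the
energy to remain bounded.

A real potential that is white in time preserves mass but supplies
energy. If its law is invariant under translations of time and space,
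the supply has a constant rate, and the wave cannot avoid it by moving
away. Such potentials are the standard model for beams in random media
\cite{GS}. We study
\begin{equation}\label{snls}
 \mathrm du=i(\Delta u-|u|^4u)\dd t-iu(t-)\diamond\mathrm dL(t,x),
 \qquad u(0)=u_0\in H^1(\R^3),
\end{equation}
where $L$ is a real, spatially homogeneous L\'evy field and $\diamond$
is the Marcus product. For Gaussian $L$ this is the Stratonovich
product. Our main result is that every solution of \eqref{snls} has a
finite global critical norm and is asymptotically linear, almost
surely, although its energy tends to infinity.

Global well-posedness at energy criticality is known for additive
Gaussian noise \cite{OO} and for multiplicative Wiener noise
\cite{Zhang}. Liu, Xu, Yang and Zhang \cite{LXYZ}, whose paper is the
starting point of this one, proved it for finite-dimensional Marcus
noise with bounded Lipschitz profiles. They also proved scattering when
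the temporal noise coefficient is square integrable on the half-line.
The Gaussian scattering theorems of Herr, R\"ockner and Zhang
\cite{HRZ} and Zhang \cite{Zhang} likewise assume finite total
quadratic variation. In these results the energy stays bounded. For the
three-dimensional mass-critical equation, Fan and Zhao \cite{FZ}
allowed slower decay in time, and Fan, Xu and Zhao \cite{FXZ} removed
the decay in time for noise that is small and localized in space.

For homogeneous noise, the long-time results we build on concern the
linear equation. Its mean square displacement grows like $t^3$
\cite{JK,HKOS}. Its second and fourth moments satisfy closed equations,
which have been used to prove self-averaging in various scaling limits
\cite{BP,GS}. We know of no published scattering theorem for an
energy-critical equation along solutions with unbounded energy.

\subsection{The model and the main statements}

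\begin{assumption}\label{ass}
The profile $V$ is a nonzero real Schwartz function on $\R^3$. The
measure $\kappa$ is a probability measure on $\R$ with finite moments
of all orders.
\end{assumption}

Fix a stochastic basis satisfying the usual conditions. Let $W$ be a
space-time white noise on $[0,\infty)\times\R^3$, and let
$\widetilde N$ be an independent compensated Poisson random measure on
$[0,\infty)\times\R^3\times(\R\setminus\{0\})$ with compensator
$\mathrm dt\dd y\,z^{-2}\kappa(\mathrm dz)$, both relative to the given
filtration. The martingale measure
\[
 \cZ(\mathrm dt,\mathrm dy,\mathrm dz)
 =\kappa(\{0\})^{1/2}W(\mathrm dt,\mathrm dy)\,\delta_0(\mathrm dz)
  +z\widetilde N(\mathrm dt,\mathrm dy,\mathrm dz)
\]
has covariance measure $\mathrm dt\dd y\,\kappa(\mathrm dz)$. We put
\[
 L(t,x)=\int_0^t\!\!\int V(x-y)\dd\cZ,\qquad
 \sa=\int_{\R^3}\nabla V\otimes\nabla V\dd x.
\]
The matrix $\sa$ is positive definite. The choice $\kappa=\delta_0$
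gives Gaussian noise. The choice $\kappa=\delta_1$ gives phase impulses
$u\mapsto e^{-iV(\cdot-y)}u$ at the points $(t,y)$ of a Poisson
process. Jumps may be nonsymmetric, unbounded and of infinite activity.

Define, with the limiting values at $z=0$,
\[
 g_z=\frac{e^{-izV}-1}{z},\qquad
 \gamma=\iint\frac{1-izV(y)-e^{-izV(y)}}{z^2}\dd y\,\kappa(\mathrm dz).
\]
Then $\gamma_0:=\re\gamma=\frac12\int\|g_z\|_2^2\,\kappa(\mathrm dz)>0$.
Write $S(t)=e^{it\Delta}$, $S_\gamma(t)=e^{-\gamma t}S(t)$ and
$F(u)=|u|^4u$. A solution of \eqref{snls} is an adapted process
satisfying
\begin{equation}\label{mild}
\begin{split}
 u(t)&=v(t)+\int_0^t\!\!\int
       S_\gamma(t-s)\bigl(g_z(\cdot-y)u(s-)\bigr)\dd\cZ,\\
 v(t)&=S_\gamma(t)u_0-i\int_0^tS_\gamma(t-s)F(u(s))\dd s.
\end{split}
\end{equation}
We denote by $U(t)$ the solution operator of the same equation with
$F=0$. For each $t$ it is almost surely unitary on $L^2$
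(Lemma~\ref{lem:unitary}).

For an interval $I$, let $Y(I)=L^{10}(I;W^{1,30/13})$. Let
$\mathcal X(I)$ be the space of c\`adl\`ag $H^1$ paths with finite norm
$\sup_I\|\cdot\|_{H^1}+\|\cdot\|_{Y(I)}$. Throughout, $u_0$ is
deterministic and nonzero, and
\[
 M=\|u_0\|_2^2,\qquad
 E(f)=\tfrac12\|\nabla f\|_2^2+\tfrac16\|f\|_6^6 .
\]
The Cauchy theory is an adaptation of \cite{LXYZ}.

\begin{proposition}\label{prop:global}
Under Assumption~\ref{ass}, for every $u_0\in H^1(\R^3)$ there is a
unique solution with paths in $\mathcal X([0,T])$ for all finite $T$.
It depends continuously on $u_0$ in probability, conserves mass, and
satisfies, for every $2\le p<\infty$,
\begin{equation}\label{energy}
 \E E(u(t))=E(u_0)+\tfrac12Mt\tr\sa,\qquad
 \E\sup_{t\le T}E(u(t))^p\lesssim_p(1+T)^p.
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, let $u_0\in H^1(\R^3)$. Almost surely,
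\begin{equation}\label{spacetime}
 \int_0^\infty\Bigl(\|u(t)\|_6^6
       +(1+t)^{11/10}\|u(t)\|_{10}^{10}\Bigr)\dd t<\infty .
\end{equation}
There is an $L^2(\R^3)$-valued random variable $u_+$ such that, almost
surely,
\begin{equation}\label{scatter}
 \|u(t)-U(t)u_+\|_2=o(t^{-1/20})\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

\begin{remark}
No smallness, symmetry or spatial decay is imposed on the datum, and
the noise may be arbitrarily weak or strong. In comparison with
\cite{HRZ,Zhang,LXYZ}, the total noise intensity is infinite. In
comparison with \cite{FXZ}, the noise is neither small nor localized,
and the power is energy-critical. On the other hand, we use a smoother
profile and more jump moments than \cite{LXYZ}, and homogeneity is
essential to the proof. We make no assertion about persistent noise
with the general profiles of that paper. The powers of $t$ in
\eqref{spacetime} and \eqref{scatter} are not expected to be optimal.
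\end{remark}

Let $\mathsf g_{\mathsf b}$ be the centered Gaussian probability
measure on $\R^3$ with covariance $\mathsf b$, and let
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$.

\begin{theorem}\label{thm:profile}
In the setting of Theorem~\ref{thm:main}, as $t\to\infty$,
\begin{equation}\label{profile}
 t^{9/2}|u(t,t^{3/2}x)|^2\dd x\to M\mathsf g_{4\sa/3},\qquad
 (2\pi)^{-3}t^{3/2}|\widehat u(t,t^{1/2}\xi)|^2\dd\xi\to M\mathsf g_{\sa}
\end{equation}
weakly, in probability. Moreover $E(u(t))/t\to\frac12M\tr\sa$ in
$L^1(\Omega)$, and
\begin{equation}\label{scatterH}
 \lim_{s\to\infty}\limsup_{t\to\infty}\frac1t\,
 \E\|u(t)-U(t)U(s)^*u(s)\|_{H^1}^2=0.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{profile}, all the mass leaves every bounded set of
frequencies. Hence $U(t)$ cannot be replaced by the free group in
\eqref{scatter}. Since $\|u(t)\|_{H^1}$ is of order $t^{1/2}$, the limit
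\eqref{scatterH} expresses scattering in the energy norm relative to
the size of the solution. We do not claim that the $H^1$ norm of the
difference in \eqref{scatter} tends to zero.
\end{remark}

\subsection{Proof strategy and notation}

The theorem of \cite{CKSTT} is used only to construct the solution on
bounded intervals. The long-time argument has three parts, and each
tolerates polynomial growth of the energy.

First, we show that the potential energy decays on average. We use a
Morawetz weight whose gradient is the optimal transport map from the
mass density at time $t$ to a Gaussian. The idea of extracting a
determinant from the conservation laws by a transport map is due to
Serre \cite{Serre}, and Proposition~\ref{prop:morawetz} is the
counterpart of his spacetime estimate for a gas. We claim no priority
for its deterministic form. Here the weight has to be adapted, and the
stress tensor is not positive. The latter difficulty is met by
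differentiating the Monge--Amp\`ere equation twice, as in the work of
Kolesnikov \cite{Kol}.

Second, we study the squared ambiguity function of the solution. It is
nonnegative and satisfies a classical kinetic equation, up to a
martingale and an error controlled by the potential energy. For the
linear Gaussian model this is a form of the fourth-moment equation
\cite{BP,GS}. We construct a Lyapunov function for the kinetic
equation. It shows that the noise spreads the solution in phase space
whenever the potential energy is small. It also controls high moments
of the part of the stochastic convolution that is older than one unit
of time.

Third, we propagate smallness from a suitably chosen late time. We use
a critical norm with only $1/200$ of a derivative, of the type
introduced in \cite{TV}. The growing energy then costs a smaller power
of $t$ than the first two parts gain. The Lyapunov inequality and the
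critical estimate close together at one stopping time, which is
infinite with probability close to one.

We write $\jb x=(1+|x|^2)^{1/2}$, $m(x)=\min\{1,|x|^2\}$,
$e_k(x)=e^{ik\cdot x}$ and $P(t)=\|u(t)\|_6^6$. For $0<\theta<1$, the
space $W^{\theta,\ell}$ has the norm given by
\[
 \|f\|_{W^{\theta,\ell}}^\ell=\|f\|_\ell^\ell
 +\int_{\R^3}\|f(\cdot+x)-f\|_\ell^\ell\,|x|^{-3-\theta\ell}\dd x,
\]
and $W^{0,\ell}=L^\ell$. Each of these is isometric to a subspace of an
$L^\ell$ space. Implicit constants may depend on $u_0$, $V$, $\kappa$
and the exponents. Stochastic integrands that agree
$\mathrm dt\otimes\PP$-almost everywhere are identified, so we omit
left limits from now on.

\section{Deterministic and stochastic estimates}

Fix
\[
 \nu=\frac1{200},\quad \mu=\frac{61}{300},\quad r=\frac{900}{151},\quad
 q=1200,\qquad X_1=W^{\nu,r},\quad X_2=W^{\mu,r}.
\]
The spaces $L^q_tX_1$ and $L^{10}_tX_2$ have energy-critical scaling.
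Put $K(\sigma)=e^{-\gamma_0\sigma}\sigma^{-1+4/q}\one_{\sigma>0}$.

\begin{lemma}\label{lem:det}
We have $X_1\subset L^6$, $X_2\subset L^{10}$ and
$\mathcal X(I)\subset L^q(I;X_1)\cap L^{10}(I;X_2)$. For $\sigma>0$ and
$i=1,2$,
\begin{equation}\label{disp}
 \|S_\gamma(\sigma)F(f)\|_{X_i}\lesssim
 K(\sigma)\|f\|_{X_1}^4\|f\|_{X_i}.
\end{equation}
If $f_1,f_2$ are functions of $t$ supported in $[1,\infty)$,
$c_1,c_2\in\R$ and $2\le p<\infty$, then
\begin{equation}\label{hls}
 \|t^{c_1+c_2}K*(f_1f_2)\|_{L^p}\lesssim
 \|t^{c_1}f_1\|_{L^{q/4}}\|t^{c_2}f_2\|_{L^p}.
\end{equation}
Finally,
\begin{align}
 \|f\|_{W^{\theta,r}}&\lesssim n^\theta\|f\|_r+n^{\theta-1}\|\nabla f\|_r
 &&(0<\theta<1,\ n\ge1),\label{interp}\\
 \|f\|_{X_1}^5&\lesssim\|f\|_{H^1}^{5\nu}
     \bigl(\|f\|_{20/3}^{20/3}\bigr)^{299/420}
 &&(\|f\|_2^2=M).\label{interp2}
\end{align}
\end{lemma}

\begin{proof}
Let $r_*=1800/299$. Then $r<6<r_*$ and
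\[
 \frac1{r_*}=\frac1r-\frac\nu3,\qquad \frac1{10}=\frac1r-\frac\mu3,\qquad
 \frac1{r'}=\frac4{r_*}+\frac1r,\qquad \frac32-\frac3r=1-\frac4q .
\]
Sobolev embedding gives $X_1\subset L^r\cap L^{r_*}$ and
$W^{1,30/13}\subset X_2\subset L^{10}$. It also gives
$W^{1,r_0}\subset X_1$ for the admissible pair $(q,r_0)$, and
$\mathcal X\subset L^qW^{1,r_0}$ by interpolation. By the dispersive
estimate and H\"older's inequality,
$\|S_\gamma(\sigma)F(f)\|_r\lesssim K(\sigma)\|f\|_{r_*}^4\|f\|_r$. The
same bound holds for the increments of $F(f)$ and $f$ under a
translation, which proves \eqref{disp}.

For $1\le s<t$ we have $t^cK(t-s)\lesssim_cs^c(t-s)^{-1+4/q}$. Thus
\eqref{hls} follows from the Hardy--Littlewood--Sobolev and H\"older
inequalities. To obtain \eqref{interp}, split the integral defining the
norm at $|x|=1/n$. For \eqref{interp2}, let $\theta=16/315$, so that
$1/r=\theta/2+3(1-\theta)/20$. Then
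\[
 \|f(\cdot+x)-f\|_r\lesssim
 \min\{1,|x|\|f\|_{H^1}\}^\theta\|f\|_{20/3}^{1-\theta},
 \qquad \|f\|_r\lesssim\|f\|_{20/3}^{1-\theta}.
\]
Since $\theta>\nu$, integration in $x$ gives
$\|f\|_{X_1}\lesssim\|f\|_{H^1}^\nu\|f\|_{20/3}^{1-\theta}$.
\end{proof}

Let $O$ be a $\sigma$-finite measure space, and let $\Theta(y,z)$ be a
family of functions on $O$. We call $H\ge0$ a \emph{majorant} of
$\Theta$ if
\[
 \|\Theta(\cdot,z)(x)\|_{L^2_y\cap L^\infty_y}\lesssim\jb z^4H(x)
 \qquad\text{for all $z$ and almost every }x\in O.
\]

\begin{lemma}\label{lem:moment}
Let $2\le\ell\le p<\infty$, and let $\Theta(s,y,z)$ be predictable and
$L^\ell(O)$-valued, with majorants $H(s)$. Then
\begin{equation}\label{moment}
 \E\sup_{t\le T}\Bigl\|\int_0^t\!\!\int\Theta\dd\cZ\Bigr\|_\ell^p
 \lesssim\E\Bigl(\int_0^T\|H\|_\ell^2\dd s\Bigr)^{p/2}
        +\E\int_0^T\|H\|_\ell^p\dd s .
\end{equation}
\end{lemma}

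\begin{proof}
By \cite[Theorem~1.1]{Dirksen}, the contribution of the Poisson part is
bounded by the $p$th moments of
\[
 \Bigl\|\Bigl(\int|\Theta|^2\dd s\dd y\dd\kappa\Bigr)^{1/2}\Bigr\|_\ell
 \quad\text{and}\quad
 \Bigl(\int|z|^{n-2}\|\Theta\|_\ell^n\dd s\dd y\dd\kappa\Bigr)^{1/n},
 \quad n\in\{\ell,p\}.
\]
The first quantity also controls the Gaussian part \cite{NVW}. By
Minkowski's inequality and the moment assumption on $\kappa$, the three
quantities are bounded by the norms of $\|H(s)\|_\ell$ in $L^2_s$,
$L^\ell_s$ and $L^p_s$. The second of these norms is at most the sum of
the other two.
\end{proof}

\begin{lemma}\label{lem:coeff}
Let $\mathcal T$ be a bounded linear operator and $f$ a function in its
domain. The family $\mathcal T(g_z(\cdot-y)f)$ has the majorant $H$
given by
\begin{equation}\label{majorant}
 H^2=\int_{\R^3}\jb k^{-6}|\mathcal T(e_kf)|^2\dd k .
\end{equation}
Let $X$ be $H^1$, or $W^{\theta,\ell}$ with $0\le\theta<1$ and
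$2\le\ell<\infty$, viewed as a subspace of an $L^\ell$ space. Then
$S(\sigma)(g_z(\cdot-y)f)$ has a majorant of norm
$O(\|S(\sigma)f\|_X)$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
The derivatives of $g_z$ of order at most five have $L^1$ norm
$O(\jb z^4)$, so $|\widehat g_z(k)|\lesssim\jb z^4\jb k^{-5}$. Apply
Plancherel's theorem in $y$, and the Cauchy--Schwarz inequality, to
\[
 \mathcal T(g_z(\cdot-y)f)
 =(2\pi)^{-3}\int\widehat g_z(k)e^{-ik\cdot y}\mathcal T(e_kf)\dd k.
\]
This proves the first claim. The Galilean identity
\begin{equation}\label{galilei}
 S(\sigma)(e_kf)(x)=e^{ik\cdot x-i\sigma|k|^2}(S(\sigma)f)(x-2\sigma k)
\end{equation}
gives $\|S(\sigma)(e_kf)\|_X\lesssim\jb k\|S(\sigma)f\|_X$. The second
claim follows by Minkowski's inequality.
\end{proof}

\section{Global solutions and decay of the potential energy}

Define the mass density, momentum density and stress tensor by
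\[
 \rho=|u|^2,\qquad j=2\im(\bar u\nabla u),\qquad
 \mathsf T=4\re(\nabla\bar u\otimes\nabla u)-\nabla^2\rho
           +\tfrac43\rho^3\mathrm{Id}.
\]
Along with Proposition~\ref{prop:global} we obtain the local
conservation laws
\begin{equation}\label{laws}
 \partial_t\rho+\dv j=0,\qquad
 \mathrm dj+\dv\mathsf T\dd t=-2\rho\int\nabla V(\cdot-y)\dd\cZ,
\end{equation}
tested against Schwartz functions of $x$.

\begin{proof}[Proof of Proposition~\ref{prop:global}]
We follow \cite{LXYZ} and use the following three facts.
\begin{enumerate}
\item[(a)] For admissible $(p,\ell)$, the second moment of the
$L^p_tW^{1,\ell}$ norm of $\int_0^t\!\int S(t-s)\Theta\dd\cZ$ is at most
$C\E\int\|\Theta\|_{H^1}^2\dd s\dd y\dd\kappa$. This follows from the
Strichartz estimates \cite{KT} and martingale type two, or Doob's
inequality when $p=\infty$; see \cite{BM,BLZ} and
\cite[Lemma~2.6]{LXYZ}.
\item[(b)] Let $\chi$ be a nonincreasing Lipschitz function, equal to
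one on $[0,1]$ and to zero on $[2,\infty)$. The map
$u\mapsto\chi(\|u\|_{Y([s,t])}/\delta)F(u(t))$ is
$C\delta^4$-Lipschitz from $Y$ to $L^2_tW^{1,6/5}$
\cite[Lemma~3.1]{LXYZ}.
\item[(c)] Let $u\in\mathcal X([s,b])$ satisfy the Duhamel formula for
\eqref{det} with an additional term $e$, where $e(s)=0$ and
$\|u(s)\|_{H^1}\le A$. If $\|e\|_{\mathcal X([s,b])}\le\delta(A)$, then
$\|u\|_{Y([s,b])}\le C(A)$. This consequence of \cite{CKSTT} is
\cite[Lemma~2.4]{LXYZ}.
\end{enumerate}

Lemma~\ref{lem:coeff} gives
$\int\|g_z(\cdot-y)f\|_{H^1}^2\dd y\dd\kappa\lesssim\|f\|_{H^1}^2$. By
(a) and (b), for small $\delta$ the truncated equation is a contraction
for the norm $(\E\|\cdot\|_{\mathcal X}^2)^{1/2}$. This holds on an
interval of fixed length starting at any stopping time, and the fixed
point is Lipschitz in the datum. Restart whenever the interval ends or
the $Y$ norm reaches $\delta$. This yields a unique maximal solution,
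whose $Y$ norm diverges at its lifetime $\tau^*$ if $\tau^*<\infty$.
Restarting at the level $\delta/2$ of a limiting solution gives
continuity in probability. These are the arguments of
\cite[Proposition~3.2 and Lemma~3.4]{LXYZ}, which need only the linear
bound above on the noise coefficient. By (a), the solution is also
locally in $L^2_tW^{1,6}$.

In It\^o's formula for a functional $\mathcal F$, the noise and the
term $-\gamma u$ together contribute the drift
\begin{equation}\label{marcus}
 \iint z^{-2}\Bigl[\mathcal F(e^{-izV(\cdot-y)}u)-\mathcal F(u)
   +z\mathcal F'(u)\bigl(iV(\cdot-y)u\bigr)\Bigr]\dd y\dd\kappa
\end{equation}
and the martingale with integrand
$z^{-1}[\mathcal F(e^{-izV(\cdot-y)}u)-\mathcal F(u)]$. The phase
rotation leaves $\rho$ unchanged, adds $-2z\rho\nabla V(\cdot-y)$ to
$j$, and adds
\[
 -\frac z2\int\nabla V(x-y)\cdot j\dd x
 +\frac{z^2}2\int|\nabla V(x-y)|^2\rho\dd x
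\]
to $E$. This gives mass conservation and \eqref{laws}, and shows that
$E(u(t))-\frac12Mt\tr\sa$ is a local martingale. To justify the
calculation, apply It\^o's formula to smooth frequency truncations
$\Pi_nu$. The noise terms converge by dominated convergence. The
deterministic error terms vanish because
$\Pi_nF(u)-F(\Pi_nu)\to0$ in $L^2_tW^{1,6/5}\cap L^2_{t,x}$, while
$u\in L^2_tW^{1,6}\cap L^{10}_{t,x}$.

The integrand of the energy martingale has the majorant $1+E^{1/2}$.
After stopping, Lemma~\ref{lem:moment} shows that
$A=\E\sup_{t<T\wedge\tau^*}E(u(t))^p$ satisfies
$A\lesssim(1+T)^p+(1+T)^{p/2}A^{1/2}$. Hence $A\lesssim(1+T)^p$.
Consequently
\[
 Q(t)=\int_0^t\one_{s<\tau^*}S(-s)
      \Bigl(-\gamma u\dd s+\int g_z(\cdot-y)u\dd\cZ\Bigr)
\]
is c\`adl\`ag in $H^1$ on $[0,\infty)$, and $S(t)Q(t)$ is locally in
$Y$. Suppose that $\tau^*<\infty$ on a given path. Adding and
subtracting $S(t)Q(\tau^*-)$ shows that $e(t)=S(t)(Q(t)-Q(s))$ tends to
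zero in $\mathcal X([s,\tau^*))$ as $s\uparrow\tau^*$. Then (c) bounds
the $Y$ norm up to $\tau^*$, a contradiction. The solution is therefore
global, and \eqref{energy} follows.
\end{proof}

The next lemma provides the Morawetz weight. Write
$\mathsf g=\mathsf g_{\mathrm{Id}}$.

\begin{lemma}\label{lem:transport}
Let $\varrho>0$ be smooth, with mass $M$, finite second moment and
$|\nabla^2\log\varrho|\le A$. Let $\nabla\phi$, with $\phi$ convex, be
the optimal map from $\varrho\dd x$ to $M\mathsf g$, and put
$\sH=\nabla^2\phi$. Then $\phi$ is smooth, and
\[
 0<\sH\le A^{1/2}\mathrm{Id},\qquad \tr\sH\ge(\varrho/M)^{1/3},\qquad
 \int\varrho\,\sH:\nabla^2\log\varrho\dd x\le0 .
\]
\end{lemma}

\begin{proof}
The optimal map between two smooth positive densities on $\R^3$ is a
smooth diffeomorphism of $\R^3$ \cite[Theorem~1]{CF}. If the source
satisfies $-\nabla^2\log\varrho\le A\,\mathrm{Id}$ and the target is
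the standard Gaussian, the map is $A^{1/2}$-Lipschitz by Caffarelli's
contraction theorem \cite{Caf}; see \cite[Theorem~1]{CP} for this form.
The Monge--Amp\`ere equation is
\begin{equation}\label{MA}
 \varrho=M(2\pi)^{-3/2}e^{-|\nabla\phi|^2/2}\det\sH .
\end{equation}
The bound on the trace follows from the arithmetic--geometric mean
inequality.

Let $\sH^{ab}$ be the entries of $\sH^{-1}$, and let
$\mathsf L=\sH^{ab}\partial_a\partial_b-\nabla\phi\cdot\nabla$. The
cofactor matrix of $\sH$ is divergence free, so \eqref{MA} gives
$\varrho\,\mathsf Lf=\partial_a(\varrho\sH^{ab}\partial_bf)$.
Differentiating the logarithm of \eqref{MA} twice, we find
\[
 -\partial_i\partial_j\log\varrho=-\mathsf L\sH_{ij}+(\sH^2)_{ij}
 +\tr(\sH^{-1}\partial_i\sH\,\sH^{-1}\partial_j\sH).
\]
The last two matrices are nonnegative. For $\zeta\in C_c^\infty$, we
integrate by parts and complete the square to obtain
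\[
 -\int\zeta^2\varrho\,\sH:\nabla^2\log\varrho
 \ge\sum_{i,j}\int\varrho\,\sH^{ab}\partial_a(\zeta^2\sH_{ij})
                      \partial_b\sH_{ij}
 \ge-\int\varrho|\sH|^2\sH^{ab}\partial_a\zeta\,\partial_b\zeta .
\]
Take $\zeta=\zeta_0(\nabla\phi/n)$, where $\zeta_0\in C_c^\infty$ and
$\zeta_0(0)=1$. Then
$\sH^{ab}\partial_a\zeta\partial_b\zeta\lesssim A^{1/2}n^{-2}$. Let
$n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:morawetz}
With an absolute constant $C$,
\begin{equation}\label{morawetz}
 \E\int_0^T\|u(t)\|_{20/3}^{20/3}\dd t
 \le CM^{5/6}\bigl(E(u_0)+MT\tr\sa\bigr)^{1/2}.
\end{equation}
In particular, for $T\ge1$,
\begin{equation}\label{apriori}
 \frac1T\,\E\int_0^TP\dd t\lesssim T^{-3/7},\qquad
 \frac1T\,\E\int_0^T\|u\|_{X_1}^5\dd t\lesssim T^{-1/3}.
\end{equation}
\end{proposition}

\begin{proof}
By continuous dependence and Fatou's lemma, we may assume in
\eqref{morawetz} that $xu_0\in L^2$. The continuity equation then gives
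$\|xu(t)\|_2\le\|xu_0\|_2+2\int_0^t\|\nabla u\|_2\dd s$, which has all
moments.

\emph{Step 1: mollification.} Let $\varrho$, $\mathsf j$ and
$\mathsf T^\eps$ be the convolutions of $\rho$, $j$ and $\mathsf T$
with the probability density
$\chi_\eps=c\eps^{-3}e^{-\jb{x/\eps}}$. Each derivative of $\chi_\eps$
is bounded by $C_\eps\chi_\eps$. Hence Lemma~\ref{lem:transport}
applies to $\varrho_t$ with a deterministic constant $A$. Let $\phi_t$
and $\sH_t$ be the resulting potential, with $\phi_t(0)=0$, and its
Hessian. They are adapted, because optimal maps depend continuously on
the source.

For $e\in\R^3$ we have $2\bar u\,\partial_eu=\partial_e\rho+ie\cdot j$.
The Cauchy--Schwarz inequality gives
\[
 (\partial_e\varrho)^2+(e\cdot\mathsf j)^2
 \le4\varrho\,\chi_\eps*|\partial_eu|^2 .
\]
Thus $\int|\mathsf j|^2/\varrho\le4\|\nabla u\|_2^2$. Together with
Jensen's inequality, the same bound yields
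\[
 \mathsf T^\eps-\frac{\mathsf j\otimes\mathsf j}{\varrho}
 \ge-\varrho\nabla^2\log\varrho+\tfrac43\varrho^3\mathrm{Id}.
\]
By Lemma~\ref{lem:transport},
\begin{equation}\label{coercive}
 \int\sH_t:\Bigl(\mathsf T^\eps_t
      -\frac{\mathsf j_t\otimes\mathsf j_t}{\varrho_t}\Bigr)\dd x
 \ge M^{-1/3}\int\varrho_t^{10/3}\dd x .
\end{equation}

\emph{Step 2: variation of the weight.} Let $\Psi_t$ be the maximum of
the integral of $x\cdot x'$ over all couplings of $\varrho_t\dd x$ and
$M\mathsf g$. For $\delta>0$ put
\[
 \mathcal R(t,\delta)=\int\phi_t(\varrho_{t+\delta}-\varrho_t)\dd x
                      -(\Psi_{t+\delta}-\Psi_t).
\]
If $\phi_t^*$ is the Legendre transform, then
$\Psi_s\le\int\phi_t\varrho_s\dd x+M\int\phi_t^*\dd\mathsf g$, with
equality at $s=t$. Hence $\mathcal R\ge0$.

Fix a sample path and a bounded time interval. By the superposition
principle \cite[Theorem~8.2.1]{AGS}, there is a measure $\Pi$ on curves
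$x_s$, with marginals $\varrho_s$, concentrated on solutions of
$\dot x_s=(\mathsf j_s/\varrho_s)(x_s)$. The pair
$(x_{t+\delta},\nabla\phi_t(x_t))$ defines a coupling, which is optimal
for $\delta=0$. Therefore
\[
 \mathcal R(t,\delta)\le\int\bigl[\phi_t(x_{t+\delta})-\phi_t(x_t)
       -\nabla\phi_t(x_t)\cdot(x_{t+\delta}-x_t)\bigr]\dd\Pi .
\]
The map $s\mapsto x_s\in L^2(\Pi)$ is Lipschitz, hence differentiable
almost everywhere, and $\sH_t$ is bounded and continuous in $x$. It
follows that
\begin{equation}\label{remainder}
 0\le\mathcal R(t,\delta)\le C_\eps\delta^2
      \sup_{s\le t+\delta}\|\nabla u(s)\|_2^2,\qquad
 \limsup_{\delta\downarrow0}\frac{\mathcal R(t,\delta)}{\delta^2}
 \le\frac12\int\sH_t:\frac{\mathsf j_t\otimes\mathsf j_t}{\varrho_t}\dd x,
\end{equation}
the second inequality for almost every $t$.

\emph{Step 3: the mean action.} Let $\psi(t)=\E\Psi_t$ and
$I(t)=\E\int\nabla\phi_t\cdot\mathsf j_t\dd x$. On $[t,t+\delta]$, test
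the mollified laws \eqref{laws} against $\phi_t$ and $\nabla\phi_t$.
Spatial cutoffs can be removed, since $\sH_t$ is bounded and
$\jb x^2\varrho$, $\jb x\mathsf j$ and $\mathsf T^\eps$ are integrable.
The noise term has mean zero because $\phi_t$ is known at time $t$. We
obtain
\begin{equation}\label{taylor}
 \psi(t+\delta)-\psi(t)-\delta I(t)
 =\E\int_t^{t+\delta}(t+\delta-s)\int\sH_t:\mathsf T^\eps_s\dd x\dd s
  -\E\mathcal R(t,\delta).
\end{equation}
The right-hand side is $O(\delta^2)$, locally uniformly in $t$.
Comparing one step of length $2\delta$ with two steps of length
$\delta$ shows that $I$ is locally Lipschitz, and $\psi'=I$. Divide
\eqref{taylor} by $\delta^2$ and let $\delta\downarrow0$. Right
continuity of $\mathsf T^\eps$ in $L^1$, \eqref{remainder}, Fatou's
lemma and \eqref{coercive} give
\[
 I'(t)\ge M^{-1/3}\,\E\int\varrho_t^{10/3}\dd x
 \qquad\text{for almost every }t.
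\]
Since $\int|\nabla\phi_t|^2\varrho_t\dd x=3M$, we have
$|I(t)|\le2\sqrt{3M}\,\E\|\nabla u(t)\|_2$. Integrate, use
\eqref{energy}, and let $\eps\to0$. This proves \eqref{morawetz}.

For the first bound in \eqref{apriori}, use
$P\le M^{1/7}(\|u\|_{20/3}^{20/3})^{6/7}$. For the second, use
\eqref{interp2}, H\"older's inequality and \eqref{energy}; the
resulting exponent is $1/80-299/840<-1/3$.
\end{proof}

\section{Phase-space bounds and the stochastic convolution}

The ambiguity function of $f\in L^2$ and its squared modulus are
\[
 \cA_f(h,\eta)=\int e^{-i\eta\cdot x}f(x+h/2)\overline{f(x-h/2)}\dd x,
 \qquad w_f=|\cA_f|^2 .
\]
We have $\cA_{S(\sigma)f}(h,\eta)=\cA_f(h-2\sigma\eta,\eta)$, and
\begin{equation}\label{basic}
 |\cA_f|\le\|f\|_2^2,\qquad \iint w_f=(2\pi)^3\|f\|_2^4,\qquad
 \int w_f(h,\eta)\dd\eta\lesssim\|f\|_4^4 .
\end{equation}
We write $\cA(t;h,\eta)$ and $w(t;h,\eta)$ when $f=u(t)$.

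Let $V_h=V(\cdot+h/2)-V(\cdot-h/2)$. Define $g_{z,h}$ and $\beta(h)$ by
the formulas for $g_z$ and $\gamma$, with $V_h$ in place of $V$, and
put
\[
 \pi_h(k)=(2\pi)^{-3}\int|\widehat g_{z,h}(k)|^2\kappa(\mathrm dz),\qquad
 \sa(h)=\frac12\int\nabla V_h\otimes\nabla V_h\dd x .
\]

\begin{lemma}\label{lem:amb}
We have $\re\beta(h)\gtrsim m(h)$,
$\beta(h)=\frac12h\cdot\sa h+O(|h|^3)$, $\tr\sa(h)\simeq m(h)$, and
$\sa(h)\to\sa$ as $|h|\to\infty$. For every $n$,
\begin{equation}\label{kernel}
 \pi_h(k)\lesssim_n\frac{m(h)}{\jb k^{n}},\quad
 \int\pi_h=2\re\beta(h),\quad \int k\pi_h=0,\quad
 \int k\otimes k\,\pi_h=2\sa(h).
\end{equation}
The ambiguity function of the solution satisfies
\begin{equation}\label{ambeq}
 \mathrm d\cA=\bigl(-2\eta\cdot\nabla_h\cA-\beta(h)\cA+\mathcal N\bigr)\dd t
              +\int\mathcal G\dd\cZ .
\end{equation}
Here $|\mathcal N|\le2P$, and $\mathcal N(t;h,\eta)\to0$ as $h\to0$,
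uniformly in $\eta$. The coefficient $\mathcal G$ has the majorant
$(\int\jb k^{-6}w(h,\eta-k)\dd k)^{1/2}$, and
\begin{equation}\label{qv}
 \iint|\mathcal G|^2\dd y\dd\kappa=\int\pi_h(k)w(h,\eta-k)\dd k .
\end{equation}
\end{lemma}

\begin{proof}
The expansion of $\beta$ is Taylor's formula. The function
$2\re\beta(h)=\int\|g_{z,h}\|_2^2\dd\kappa$ is continuous, positive for
$h\ne0$, and tends to $4\gamma_0$ at infinity. This gives its lower
bound. The claims about $\sa(h)$ follow in the same way. Every
derivative of $V_h$ has $L^1$ norm $O(m(h)^{1/2})$, which gives the
bound on $\pi_h$. The moments of $\pi_h$ follow from Plancherel's
theorem. Indeed, $\nabla g_{z,h}=-ie^{-izV_h}\nabla V_h$, and
$\bar g_{z,h}\nabla g_{z,h}$ is the gradient of a function of $V_h$.

Let $b_h(x)=u(x+h/2)\bar u(x-h/2)$. The phase rotation with mark
$(y,z)$ multiplies $b_h$ by $e^{-izV_h(\cdot-y)}$. Thus \eqref{marcus}
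gives \eqref{ambeq}, with
\begin{align*}
 \mathcal G&=\int g_{z,h}(x-y)e^{-i\eta\cdot x}b_h\dd x,\\
 \mathcal N&=-i\int e^{-i\eta\cdot x}
    \bigl(|u(x+h/2)|^4-|u(x-h/2)|^4\bigr)b_h\dd x .
\end{align*}
It\^o's formula applies because $F(u)$ is locally in $L^2_{t,x}$, so
that $S(-t)u(t)$ is an $L^2$-valued semimartingale. The claims about
$\mathcal N$ follow from H\"older's inequality and continuity of
translations in $L^6$. Those about $\mathcal G$ follow from the Fourier
expansion in the proof of Lemma~\ref{lem:coeff}, uniformly in $h$.
\end{proof}

Fix $t,h,\eta$, and put $h_s=h-2(t-s)\eta$ and
$\Gamma_s=\int_s^t\beta(h_{s'})\dd s'$. Integrating \eqref{ambeq} along
this line gives, for $t_0\le t$,
\begin{equation}\label{char}
\begin{split}
 \cA(t;h,\eta)={}&e^{-\Gamma_{t_0}}\cA(t_0;h_{t_0},\eta)
  +\int_{t_0}^te^{-\Gamma_s}\mathcal N(s;h_s,\eta)\dd s\\
 &+\int_{t_0}^t\!\int e^{-\Gamma_s}\mathcal G(s;h_s,\eta)\dd\cZ .
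\end{split}
\end{equation}

We next construct the Lyapunov functional. Fix $\alpha=0.98$ and put
\[
 \cD(t)=\iint\jb\eta^{-\alpha-2}w(t;h,\eta)\dd h\dd\eta .
\]

\begin{proposition}\label{prop:lyap}
There is a function $G(h,\eta)\simeq\jb\eta^{-\alpha}$ such that
$\Phi(t)=\iint Gw(t)$ satisfies
\begin{equation}\label{lyap}
 \mathrm d\Phi+c\cD\dd t\le CP\dd t+\mathrm d\mathcal M,\qquad
 \cD\lesssim\Phi\lesssim\cD^{\alpha/(\alpha+2)},
\end{equation}
where $c>0$ and $\mathcal M$ is a martingale. Consequently, for
$T\ge1$,
\begin{equation}\label{apriori2}
 \frac1T\,\E\int_0^T\Phi\dd t\lesssim T^{-1/8}.
\end{equation}
\end{proposition}

\begin{proof}
For a large constant $B$, let
\[
 \Lambda=(B^2+\eta\cdot\sa^{-1}\eta)^{1/2},\qquad
 G=\Lambda^{-\alpha}-\frac{h\cdot\eta}{\jb h}\Lambda^{-\alpha-2}.
\]
The second term is $O(\Lambda^{-\alpha-1})$, so
$G\simeq\Lambda^{-\alpha}$. The comparison of $\Phi$ with $\cD$ follows
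from H\"older's inequality and \eqref{basic}. By Lemma~\ref{lem:amb}
and It\^o's formula for $|\cA|^2$,
\begin{equation}\label{dPhi}
 \mathrm d\Phi=\Bigl(\iint w\,\mathcal LG
      +2\re\iint G\bar\cA\mathcal N\Bigr)\dd t+\mathrm d\mathcal M,
\end{equation}
where
\[
 \mathcal LG=2\eta\cdot\nabla_hG
   +\int\bigl(G(h,\eta+k)-G(h,\eta)\bigr)\pi_h(k)\dd k .
\]
The integrations are justified because $\eta\cA$ and $\nabla_h\cA$ are
in $L^2(\R^6)$ for $u\in H^1$, and
$\|\mathcal N\|_{L^2(\R^6)}\lesssim\|u\|_{10}^5$. The integrand of
$\mathcal M$ is $O(\|V(\cdot-y)u\|_2)$, so $\mathcal M$ is a true
martingale.

\emph{The nonlinear term.} The function $G$ is a finite sum of products
$G_1(h)G_2(\eta)$, with $G_1$ bounded and $G_2$ a symbol of negative
order. Each $G_2$ is the Fourier transform of an integrable function.
Carrying out the $\eta$ integration, we bound the nonlinear term in
\eqref{dPhi} by
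\[
 \iiint k(x)\,|u(x_1)|^5|u(x_1-x)|\,|u(x_2)||u(x_2-x)|
      \dd x_1\dd x_2\dd x\le\|k\|_1MP
\]
for a fixed nonnegative $k\in L^1$.

\emph{The kinetic term.} Write $\sa(h):\nabla^2\Lambda^{-\alpha}
=\Lambda^{-\alpha-2}\sa(h):\mathsf Q$, where
\[
 \mathsf Q=-\alpha\sa^{-1}
  +\alpha(\alpha+2)\Lambda^{-2}\,\sa^{-1}\eta\otimes\sa^{-1}\eta .
\]
Use $\nabla^2\jb h\ge\jb h^{-3}\mathrm{Id}$, Taylor's formula,
\eqref{kernel} and $\Lambda(\eta)\lesssim\jb k\Lambda(\eta+k)$. With
$C$ independent of $B\ge1$, they give
\begin{equation}\label{LG}
 \Lambda^{\alpha+2}\mathcal LG
 \le-2\jb h^{-3}|\eta|^2+\sa(h):\mathsf Q+Cm(h)/B .
\end{equation}
The matrix $\mathsf Q$ is bounded uniformly in $B$, and
$\sa:\mathsf Q\le-3\alpha+\alpha(\alpha+2)=-\alpha(1-\alpha)$. First
choose $h_0$ so that $\sa(h):\mathsf Q\le-\alpha(1-\alpha)/2$ for
$|h|\ge h_0$. Next choose $\eta_0$ so that the sum of the first two
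terms in \eqref{LG} is at most $-1$ for $|h|\le h_0$ and
$|\eta|\ge\eta_0$. Finally take $B$ large. For $|\eta|\le\eta_0$ we
then have $\mathsf Q\le-\frac\alpha2\sa^{-1}$, and hence
$\sa(h):\mathsf Q\le-cm(h)$. The last term of \eqref{LG} is absorbed in
all three regions. With $\zeta=(h,\eta)$, we have proved
\begin{equation}\label{LG2}
 \mathcal LG\le-c\,m(\zeta)\jb\eta^{-\alpha-2}.
\end{equation}

\emph{The degeneracy at $\zeta=0$.} We use a case of Sussman's identity
\cite{Sussman}:
\begin{equation}\label{sussman}
 \iint w\,\vartheta=0,\qquad
 \vartheta(\zeta)=8e^{-|\zeta|^2}-e^{-|\zeta|^2/4}.
\end{equation}
To check it, observe that
$b(h,h')=\int b_h(x+h'/2)\overline{b_h(x-h'/2)}\dd x$ is symmetric in
$h$ and $h'$, and that for $n>0$
\[
 \iint we^{-n|\zeta|^2/2}=(2\pi/n)^{3/2}
   \iint e^{-n|h|^2/2-|h'|^2/(2n)}b(h,h')\dd h\dd h'.
\]
Comparing $n=2$ with $n=1/2$ gives \eqref{sussman}. Since $\vartheta$
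is a Schwartz function with $\vartheta(0)>0$, for small $\eps>0$ we have
$m(\zeta)\jb\eta^{-\alpha-2}+\eps\vartheta\gtrsim\jb\eta^{-\alpha-2}$.
As $w\ge0$, \eqref{LG2} and \eqref{sussman} give
$\iint w\,\mathcal LG\le-c\cD$. This proves \eqref{lyap}.

By \eqref{lyap} and \eqref{apriori}, the average of $\E\cD$ over $[0,T]$
is $O(T^{-3/7})$. Jensen's inequality gives \eqref{apriori2}, because
$\frac37\cdot\frac\alpha{\alpha+2}>\frac18$.
\end{proof}

We now connect these quantities with Lebesgue norms of $u$. For
$t\ge1$ and $\sigma\ge1$, define
\begin{align*}
 \Xi(t)&=\int_0^{t-1}\!\!\int
          S_\gamma(t-s)\bigl(g_z(\cdot-y)u(s)\bigr)\dd\cZ,\\
 J_\sigma(f)&=\Bigl(\int e^{-|\eta|}w_f(-2\sigma\eta,\eta)\dd\eta\Bigr)^{1/2}.
\end{align*}
By \eqref{basic}, $J_\sigma(f)\lesssim\|f\|_2^2$.

\begin{lemma}\label{lem:far}
Let $4\le\ell\le p<\infty$, $t\ge1$, and let $\tau$ be a stopping time.
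Then
\begin{gather}
 \E\one_{t-1<\tau}\|\Xi(t)\|_\ell^p\lesssim\int_0^{t-1}
   e^{-\gamma_0(t-s)}\,\E\one_{s<\tau}J_{t-s}(u(s))^{p/2}\dd s,
   \label{far}\\
 \E\|\Xi(t)\|_\ell^p\lesssim1,\qquad
 \E\|\nabla\Xi(t)\|_\ell^p\lesssim t^{p/2}.\label{far2}
\end{gather}
\end{lemma}

\begin{proof}
Put $\mathcal Q_\sigma f(x)=\int\jb k^{-4}|S(\sigma)f(x-2\sigma k)|^2\dd k$.
Its Fourier transform is
$\pi^2e^{-2\sigma|\eta|}\cA_f(-2\sigma\eta,\eta)$. For $\sigma\ge1$ this
has norm $O(J_\sigma(f))$ in both $L^1$ and $L^2$. Hence
$\|\mathcal Q_\sigma f\|_{\ell/2}\lesssim J_\sigma(f)$.

By \eqref{majorant} and \eqref{galilei}, the integrand of $\Xi(t)$ has
the majorant $e^{-\gamma_0(t-s)}(\mathcal Q_{t-s}u(s))^{1/2}$. On the
event $\{t-1<\tau\}$ we may insert $\one_{s<\tau}$ in the integral.
Lemma~\ref{lem:moment} and Jensen's inequality give \eqref{far}, and
with it the first bound in \eqref{far2}. The integrand of
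$\nabla\Xi(t)$ has the same majorant with
$\mathcal Q_\sigma u+\mathcal Q_\sigma\nabla u$ in place of
$\mathcal Q_\sigma u$. Its $L^\ell$ norm is
$O(e^{-\gamma_0(t-s)}\|u(s)\|_{H^1})$, and \eqref{energy} completes the
proof.
\end{proof}

The last unit of time in the stochastic convolution is handled by
iteration. The use of partial Duhamel integrals with a frozen final
time is related to the maximal functions in \cite{FXZ}.

\begin{lemma}\label{lem:near}
Let $X=W^{\theta,\ell}$ with $0\le\theta<1$ and $2\le\ell\le p<\infty$.
For $t\ge1$ and every stopping time $\tau$,
\begin{equation}\label{near}
 \E\one_{t<\tau}\|u(t)\|_X^p\lesssim\E\one_{t-1<\tau}\|\Xi(t)\|_X^p
 +\sup_{t-1\le s\le t}\E\one_{s<\tau}\|S_\gamma(t-s)v(s)\|_X^p .
\end{equation}
\end{lemma}

\begin{proof}
For $s\in[t-1,t]$, let $\psi(s)=\one_{s<\tau}S_\gamma(t-s)u(s)$ and
$f(s)=\one_{s<\tau}(S_\gamma(t-s)v(s)+\Xi(t))$. Equation \eqref{mild}
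reads $\psi=f+\mathcal K\psi$, where
\[
 \mathcal K\psi(s)=\one_{s<\tau}\int_{t-1}^s\!\int
 S(t-s')\bigl(g_z(\cdot-y)S(s'-t)\psi(s')\bigr)\dd\cZ .
\]
By Lemmas~\ref{lem:moment} and \ref{lem:coeff},
$\E\|\mathcal K\psi(s)\|_X^p\le C\int_{t-1}^s\E\|\psi\|_X^p\dd s'$.
Hence
\[
 \sup_s\E\|\mathcal K^nf(s)\|_X^p\le\frac{C^n}{n!}\sup_s\E\|f(s)\|_X^p .
\]
The same bound with $X=L^2$, where $\psi$ is bounded, shows that
$\psi=\sum_{n\ge0}\mathcal K^nf$. Sum the series in $L^p(\Omega;X)$ and
take $s=t$.
\end{proof}

For the last term in \eqref{near}, estimate \eqref{disp} gives, for
$s\le t$ and $i=1,2$,
\begin{equation}\label{vbound}
 \|S_\gamma(t-s)v(s)\|_{X_i}\lesssim e^{-\gamma_0t}\|S(t)u_0\|_{X_i}
 +\int_0^sK(t-s')\|u(s')\|_{X_1}^4\|u(s')\|_{X_i}\dd s'.
\end{equation}
By the Strichartz estimates and Lemma~\ref{lem:det}, $S(t)u_0$ belongs
to $L^q(\R;X_1)\cap L^{10}(\R;X_2)$.

\section{Scattering with persistent noise}

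Let $T$ be large. Constants in this section are independent of $T$
unless indicated. Put
\[
 R=T^{1/10},\qquad \lambda(t)=R\,(t/T)^{0.48}.
\]
For $T\le s\le t$,
\begin{equation}\label{weight}
 R\le t^{1/10}\le\lambda(t)\le t^{1/2},\qquad
 \lambda(t)\lesssim\jb{t-s}^{1/2}\lambda(s).
\end{equation}
By \eqref{apriori}, \eqref{apriori2}, Fubini's theorem and
$K\in L^1$, there is a deterministic $t_0\in[T,2T]$ such that, with
$t_1=t_0+2R$,
\begin{equation}\label{goodtime}
\begin{gathered}
 \E\Phi(t_0)\lesssim T^{-1/8},\qquad
 \E\int_{t_0}^{t_1}P\dd s\lesssim RT^{-3/7},\\
 \E\int_0^{t_1}K(t_1-s)\|u\|_{X_1}^5\dd s\lesssim T^{-1/3}.
\end{gathered}
\end{equation}
Define the nonnegative, adapted, c\`adl\`ag process
\begin{equation}\label{Y}
\begin{split}
 \mathcal Y(t)={}&T^{1/4}\int_0^{t\wedge t_1}K(t_1-s)\|u\|_{X_1}^5\dd s
 +\one_{t\ge t_1}\int_{t_1}^t\bigl(\lambda^{1/6}\|u\|_{X_1}\bigr)^q\dd s\\
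 &+\one_{t\ge t_0}\Bigl(\lambda(t)\Phi(t)
       +\int_{t_0}^t\lambda(\cD+P)\dd s\Bigr),
\end{split}
\end{equation}
and let $\tau=\inf\{t:\mathcal Y(t)\ge1\}$. Before $\tau$, every term in
\eqref{Y} is at most one. For a scalar process $f$, write
\[
 [f]_p=\Bigl(\E\int_{t_1}^\infty|f(t)|^p\dd t\Bigr)^{1/p}.
\]

\begin{lemma}\label{lem:self}
For $4\le\ell\le p<\infty$ we have
$\bigl[\lambda^{1/4}\one_{t-1<\tau}\|\Xi\|_\ell\bigr]_p\lesssim1$.
\end{lemma}

\begin{proof}
We first show that, for $n\ge2$, $\sigma\ge1$ and $t\ge t_0+R$,
\begin{equation}\label{Jbound}
\begin{gathered}
 \lambda(t)^{n/2}\,\E\one_{t<\tau}J_\sigma(u(t))^n\lesssim_nf(t),\\
 f(t):=\jb{t-t_0}^{-2}
 +\E\int_{t_0}^t\jb{t-s}^{-2}\one_{s<\tau}\lambda(\cD+P)\dd s .
\end{gathered}
\end{equation}
The definition of $\tau$ gives $\int_{t_0}^\infty f\lesssim1$.

Use \eqref{char} with $h=-2\sigma\eta$, so that
$h_s=-2(\sigma+t-s)\eta$, and take norms in
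$L^2(e^{-|\eta|}\mathrm d\eta)$. On $\{t<\tau\}$ we may insert
$\one_{s<\tau}$ in both integrals. Since $\re\beta\gtrsim m$,
\[
 \re\Gamma_s\gtrsim(t-s)\min\{1,(t-s)^2|\eta|^2\},\qquad
 \|e^{-\Gamma_s}\|_{L^2(e^{-|\eta|}\mathrm d\eta)}\lesssim\jb{t-s}^{-9/4}.
\]
Multiply \eqref{char} by $\lambda(t)^{1/2}$ and use \eqref{weight}. The
first term has norm at most
$CR^{1/2}\jb{t-t_0}^{-2}\lesssim\jb{t-t_0}^{-3/2}$. The second has norm
at most
\[
 C\int_{t_0}^t\jb{t-s}^{-2}\one_{s<\tau}\lambda P\dd s .
\]
This quantity is bounded, so its $n$th moment is $O(f(t))$.

For the third term, let $H(s)$ be the majorant from
Lemma~\ref{lem:amb}, multiplied by $\lambda(t)^{1/2}\one_{s<\tau}$. We
have $e^{-|\eta|}\jb{\eta-\eta'}^{-6}\lesssim\jb{\eta'}^{-6}$. Changing
variables from $\eta$ to $h_s$ therefore gives
\begin{align*}
 \|H(s)\|^2&\lesssim\lambda(t)\one_{s<\tau}
    \iint\jb{\eta'}^{-6}w(s;h_s,\eta')\dd\eta'\dd\eta\\
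 &\lesssim\lambda(t)\one_{s<\tau}(\sigma+t-s)^{-3}\cD(s)
  \lesssim\jb{t-s}^{-2}\one_{s<\tau}\lambda(s)\cD(s).
\end{align*}
The right-hand side is bounded in $L^1_s$ by the definition of $\tau$.
It is also bounded pointwise, because
$\lambda\cD\lesssim\lambda\Phi\le1$ before $\tau$. Both terms in
\eqref{moment} are therefore $O(f(t))$. This proves \eqref{Jbound}.

Now multiply \eqref{far} by $\lambda(t)^{p/4}$ and integrate over
$t\ge t_1$. By \eqref{weight} and \eqref{Jbound} with $n=p/2$, the range
$s\ge t_0+R$ contributes at most $C\int f$. Since $J_\sigma(u)$ is
bounded, the range $s<t_0+R$ contributes at most
$CR^{p/4}e^{-\gamma_0R}$.
\end{proof}

\begin{lemma}\label{lem:critical}
For $p\in\{6,q\}$ and large $T$,
\[
 N_p:=\bigl[\lambda^{1/6}\one_{t<\tau}\|u\|_{X_1}\bigr]_p
 \lesssim R^{-1/30}.
\]
\end{lemma}

\begin{proof}
Since $r<6$, Lemma~\ref{lem:near} applies with $X=X_1$. For its first
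term, use \eqref{interp} with $n=t$. By \eqref{weight},
\[
 \lambda^{1/6}t^\nu\le\lambda^{1/6+1/20}\le R^{-1/30}\lambda^{1/4},\qquad
 \lambda^{1/6}t^{\nu-1}t^{1/2}\le t^{-2/5}.
\]
Lemma~\ref{lem:self} and \eqref{far2} thus give
$[\lambda^{1/6}\one_{t-1<\tau}\|\Xi\|_{X_1}]_p
\lesssim R^{-1/30}+T^{-1/5}$.

For the second term, note that
$K(t-s')\le e^{-\gamma_0(t-t_1)}K(t_1-s')$ when $s'<t_1\le t$. Hence,
for $t\ge t_1$, $s\le t$ and $s<\tau$, the right-hand side of
\eqref{vbound} is at most
\[
 e^{-\gamma_0t}\|S(t)u_0\|_{X_1}+T^{-1/4}e^{-\gamma_0(t-t_1)}
 +K*\bigl(\one_{[t_1,\tau)}\|u\|_{X_1}^5\bigr)(t).
\]
With the weight $\lambda^{1/6}$, the first two terms have
$L^p(t_1,\infty)$ norm $O(T^{-1/5})$. For the third, the definition of
$\tau$ gives the pathwise bound
\begin{equation}\label{small}
 \bigl\|\lambda^{2/3}\one_{[t_1,\tau)}\|u\|_{X_1}^4\bigr\|_{L^{q/4}}\le1 .
\end{equation}
Since $\lambda\ge R$ and $\lambda$ is a multiple of a power of $t$,
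\eqref{hls} applies. Altogether,
\[
 N_p\lesssim R^{-1/30}+T^{-1/5}+R^{-2/3}N_p .
\]
The same inequality holds with all time integrals restricted to a
bounded interval $(t_1,t_2)$. There the norm is finite by the definition
of $\tau$, and the last term can be absorbed. Let $t_2\to\infty$.
\end{proof}

\begin{proposition}\label{prop:tau}
We have $\PP(\tau<\infty)\lesssim T^{-1/50}$.
\end{proposition}

\begin{proof}
For $t_2>t_1$, right continuity gives
$\PP(\tau\le t_2)\le\E\mathcal Y(\tau\wedge t_2)$. By \eqref{goodtime},
the first term of \eqref{Y} contributes $O(T^{-1/12})$. The second
contributes at most $N_q^q\lesssim T^{-4}$. Since $X_1\subset L^6$,
\eqref{goodtime} and Lemma~\ref{lem:critical} give
\begin{equation}\label{Pbound}
 \E\int_{t_0}^\infty\one_{s<\tau}\lambda P\dd s
 \lesssim R^2T^{-3/7}+N_6^6\lesssim T^{-1/50}.
\end{equation}
For the remaining terms, use \eqref{lyap} and Young's inequality:
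\[
 \lambda'\Phi\le C\lambda t^{-1}\cD^{\alpha/(\alpha+2)}
 \le\tfrac c2\lambda\cD+C\lambda t^{-1-\alpha/2}.
\]
Consequently
\[
 \mathrm d(\lambda\Phi)+\tfrac c2\lambda\cD\dd t
 \le C\lambda\bigl(P+t^{-1.49}\bigr)\dd t+\lambda\dd\mathcal M .
\]
Integrate from $t_0$ to $\tau\wedge t_2$ on the event
$\{\tau\ge t_0\}$. Optional stopping, \eqref{goodtime} and
\eqref{Pbound} give
\[
 \E\one_{\tau\ge t_0}\Bigl((\lambda\Phi)(\tau\wedge t_2)
   +\int_{t_0}^{\tau\wedge t_2}\lambda\cD\dd s\Bigr)
 \lesssim RT^{-1/8}+T^{-1/50}+RT^{-0.49}\lesssim T^{-1/50}.
\]
Let $t_2\to\infty$.
\end{proof}

\begin{lemma}\label{lem:unitary}
Almost surely, $U(t)$ is a strongly c\`adl\`ag family of linear
isometries of $L^2$, and
\begin{equation}\label{interaction}
 U(t)^*u(t)=u_0-i\int_0^tU(s)^*F(u(s))\dd s\qquad(t\ge0).
\end{equation}
For each $t$, the operator $U(t)$ is almost surely unitary.
\end{lemma}

\begin{proof}
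Solve the linear equation in $L^2$ by Picard iteration, starting from
each element $f_i$ of an orthonormal basis. Phase rotations preserve
inner products, so by \eqref{marcus} these solutions remain orthonormal
for all times, almost surely. This defines the isometries. The same
formula applied to the inner product of $u(t)$ with $U(t)f_i$ gives
\eqref{interaction}.

For deterministic $f$, take the inner product of the mild equation for
$U(t)f_i$ with $f$. Apply the It\^o isometry and sum over $i$:
\begin{align*}
 \E\|U(t)^*f\|_2^2={}&e^{-2\gamma_0t}\|f\|_2^2\\
 &+\int_0^te^{-2\gamma_0(t-s)}\iint
  \E\bigl\|U(s)^*\bigl(\bar g_z(\cdot-y)S(s-t)f\bigr)\bigr\|_2^2
  \dd y\dd\kappa\dd s .
\end{align*}
Since $\iint\|g_z(\cdot-y)f\|_2^2\dd y\dd\kappa=2\gamma_0\|f\|_2^2$, the
identity remains true with the identity operator in place of $U^*$.
Therefore $d(t)=\sup_{\|f\|_2=1}(1-\E\|U(t)^*f\|_2^2)$ satisfies
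$0\le d(t)\le2\gamma_0\int_0^td$, and vanishes. The orthogonal
projection $U(t)U(t)^*$ is thus the identity almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tau}, it suffices to prove \eqref{spacetime}
almost surely on $\{\tau=\infty\}$, for each large $T$. On this event
$\int_0^\infty P\dd t<\infty$ by \eqref{Y}. For an integer $n$, put
\[
 \tau_n=\tau\wedge\inf\Bigl\{t:\int_0^{t\wedge t_1}
       \bigl(\|u\|_{X_1}^q+\|u\|_{X_2}^{10}\bigr)\dd s\ge n\Bigr\}.
\]
By Lemma~\ref{lem:det}, on $\{\tau=\infty\}$ we have $\tau_n=\infty$
for all large $n$.

Consider \eqref{vbound} with $i=2$ and $s<\tau_n$. Its first term and
the part $s'<t_1$ of its integral have $L^{10}(t_1,\infty)$ norm at
most $C_{T,n}$, with any fixed power weight. This follows from the
Hardy--Littlewood--Sobolev inequality and the exponential factors. By
\eqref{far2} and \eqref{interp} with parameter $t^{1/2}$, we also have
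$\E\|\Xi(t)\|_{X_2}^{10}\lesssim t^{5\mu}$. Note that $5\mu-2.1<-1$.
Hence Lemma~\ref{lem:near}, \eqref{hls} and \eqref{small} give
\[
 N:=\bigl[t^{-0.21}\one_{t<\tau_n}\|u\|_{X_2}\bigr]_{10}
 \le C_{T,n}+CR^{-2/3}N .
\]
The same inequality holds for every smaller stopping time. Stop when
$\int_0^t\|u\|_{X_2}^{10}$ reaches a given level, absorb the last term,
and let the level increase. This shows that $N<\infty$.

Next apply Lemma~\ref{lem:near} with $X=L^{10}$, $p=10$ and the weight
$t^{0.11}$. The term containing $\Xi$ is finite by
Lemma~\ref{lem:self}, since $\lambda^{1/4}$ is a multiple of $t^{0.12}$.
For the term containing $v$, use $X_2\subset L^{10}$ and
\eqref{vbound}. Since $\lambda^{2/3}$ is a multiple of $t^{0.32}$,
\eqref{small} allows us to apply \eqref{hls} with $c_1=0.32$ and
$c_2=-0.21$. We obtain
\[
 \bigl[t^{0.11}\one_{t<\tau_n}\|u\|_{10}\bigr]_{10}
 \le C_{T,n}(1+N)<\infty .
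\]
This proves \eqref{spacetime}.

By the Cauchy--Schwarz inequality, almost surely
\begin{equation}\label{tail}
 \int_t^\infty\|F(u(s))\|_2\dd s=\int_t^\infty\|u(s)\|_{10}^5\dd s
 =o(t^{-1/20}).
\end{equation}
By \eqref{interaction}, $U(t)^*u(t)$ converges in $L^2$ to a limit
$u_+$, with error at most the integral in \eqref{tail}. Almost surely
$U(t)$ is unitary for all rational $t$, so this integral also bounds
$\|u(t)-U(t)u_+\|_2$ at those times. Right continuity extends the bound
to all $t$ and proves \eqref{scatter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Fix $h,\eta$ and apply \eqref{char}, with initial time zero, at the
point $(t^{-1/2}h,t^{-3/2}\eta)$. Then $h_s=O(t^{-1/2})$ for
$0\le s\le t$. The nonlinear term tends to zero almost surely, by
Lemma~\ref{lem:amb}, \eqref{spacetime} and dominated convergence. By
\eqref{qv}, \eqref{kernel} and \eqref{basic}, the second moment of the
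stochastic term is at most
\[
 \frac Ct\,\E\int_0^t\|u\|_4^4\dd s
 \lesssim\frac1t\,\E\int_0^tP^{1/2}\dd s,
\]
which tends to zero by \eqref{apriori}. The expansion of $\beta$ in
Lemma~\ref{lem:amb} now gives, in probability,
\[
 \cA(t;t^{-1/2}h,t^{-3/2}\eta)\longrightarrow
 M\exp\Bigl(-\frac12\int_0^1(h-2s\eta)\cdot\sa(h-2s\eta)\dd s\Bigr).
\]
The cases $h=0$ and $\eta=0$ are the Fourier transforms of the two
measures in \eqref{profile}. This proves \eqref{profile}.

By lower semicontinuity of the second moment, the bounded random
variable $(\frac12M\tr\sa-E(u(t))/t)_+$ tends to zero in probability.
By \eqref{energy}, the mean of $E(u(t))/t$ tends to $\frac12M\tr\sa$.
Together these facts give convergence in $L^1(\Omega)$.

Finally, $u^s(t)=U(t)U(s)^*u(s)$ is the linear solution starting from
$u(s)$ at time $s$, by conservation of inner products. The linear
versions of \eqref{ambeq} and \eqref{energy} give
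\begin{align*}
 \E\cA_{u^s(t)}(h,0)&=e^{-(t-s)\beta(h)}\E\cA(s;h,0),\\
 \E\|\nabla u^s(t)\|_2^2&=\E\|\nabla u(s)\|_2^2+(t-s)M\tr\sa .
\end{align*}
Thus the mean rescaled momentum measures of both $u(t)$ and $u^s(t)$
converge to $M\mathsf g_\sa$, together with their second moments.
Splitting the frequencies at $nt^{1/2}$, we obtain
\[
 \limsup_{t\to\infty}\frac1t\E\|u(t)-u^s(t)\|_{H^1}^2
 \le n^2\sup_{t\ge s}\E\|u(t)-u^s(t)\|_2^2
   +4M\int_{|\xi|>n}|\xi|^2\dd\mathsf g_\sa .
\]
By \eqref{interaction},
$\|u(t)-u^s(t)\|_2\le\min\{2M^{1/2},\int_s^\infty\|u\|_{10}^5\}$. Let
$s\to\infty$, using \eqref{tail} and dominated convergence, and then
let $n\to\infty$. This proves \eqref{scatterH}.
\end{proof}

\end{document}
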